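\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\M}{\mathrm{M}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\Kra}{\mathrm{Kra}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
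\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[The basic locus of regular ramified unitary RZ spaces]{A Short Proof of the Bruhat--Tits Stratification of Regular Ramified Unitary Rapoport--Zink Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zachos and Zhao on the reduced basic locus of the regular ramified unitary Rapoport--Zink space of signature $(n-1,1)$ at vertex level. The covering by Bruhat--Tits strata is deduced from Nakayama's lemma. The geometry of the strata is read off from a presentation of the whole splitting model by two equations. We use neither the stratification of the singular Rapoport--Zink space nor the known charts and blow-up description of the splitting model. Two clauses of the original statement are false as printed; we give counterexamples and prove the corrected clauses.
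\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
This paper concerns the basic locus of unitary Shimura varieties of signature $(n-1,1)$ at an odd ramified prime, in the form of the reduced locus of a regular Rapoport--Zink (RZ) space. The prototype for results of this kind is the work of Vollaard \cite{Vol} and Vollaard--Wedhorn \cite{VW} at an inert prime. They cover the reduced locus by projective varieties indexed by lattices, and they read off the intersections from the lattices. Such a \emph{Bruhat--Tits (BT) stratification} is used in proofs of Kudla--Rapoport formulas, for instance in \cite{HLSY}.

At a ramified prime the stratification is due to Rapoport--Terstiege--Wilson \cite{RTW} for a self-dual lattice, to Wu \cite{Wu} for the two levels with good reduction, and to He--Luo--Shi \cite{HLS2} for an arbitrary vertex lattice. These RZ spaces are usually singular. At self-dual level Kr\"amer \cite{Kr} resolved the singularities by marking a line in the Hodge filtration, and her model was stratified in \cite{HLSY}. At the other levels the analogous moduli problem is in general not flat. He--Luo--Shi \cite{HLS1} showed that its flat closure is semi-stable and is obtained by blowing up the worst points of the singular model.

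Zachos and Zhao stratified a flat variant of the moduli problem in \cite{ZZ1}, and the flat closure itself in \cite{ZZ2}. Their proof of the latter result, the only one we know, lifts the stratification of \cite{HLS2} through the blow-up. It needs the affine charts, the blow-up theorem and the computation of the exceptional divisor in \cite{HLS1}, the strata local models of \cite{HLS2}, and two further sets of chart computations. We replace all of this by a direct argument. Its inputs are Dieudonn\'e theory, Grothendieck--Messing theory and the general formalism of \cite{RZ}.

\subsection{}
To state the result, let $F/F_0$ be a ramified quadratic extension of $p$-adic fields with $p\neq2$ and residue field $k$. Let $\pi$ be a uniformizer of $F$ with $\pi_0=\pi^2\in F_0$, and fix integers $0\le 2h<n$. The Kr\"amer RZ space $\calN^\Kra$ parametrizes framed supersingular hermitian $O_F$-modules $X$ of rank $n$ and type $2h$, together with a line in the Hodge filtration of each of $X$ and $X^\vee$. Its flat closure is denoted $\calN^\spl$.

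The framing object determines a hermitian space $C$ of dimension $n$ over $F$. A lattice $\Lambda\subset C$ is a \emph{vertex lattice of type $2t$} if $\pi\Lambda^\sharp\subset\Lambda\subset\Lambda^\sharp$ and $\dim_k\Lambda^\sharp/\Lambda=2t$. Write $L_\calZ$ and $L_\calY$ for the sets of vertex lattices with $t\ge h$ and $t\le h$ respectively. They index closed subschemes $\calZ(\Lambda)$ and $\calY(\Lambda^\sharp)$ of the special fiber of $\calN^\spl$; see \S\ref{sec:strata}. Below, inclusions and intersections are scheme-theoretic, projective spaces are over $\bar k$, and $\PP^{-1}=\varnothing$.

\begin{Theorem}\label{main}
The strata are smooth projective $\bar k$-schemes, and
\begin{equation}\label{cover}
\calN^\spl_\red=\bigcup_{\Lambda\in L_\calZ}\calZ(\Lambda)\ \cup\bigcup_{\Lambda\in L_\calY}\calY(\Lambda^\sharp).
\end{equation}
\begin{enumerate}
\item Let $\Lambda_1,\Lambda_2$ be vertex lattices of types $2t_1,2t_2$.
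\begin{itemize}
\item[(i)] If $t_1,t_2>h$, then $\Lambda_1\subset\Lambda_2$ if and only if $\calZ(\Lambda_2)\subset\calZ(\Lambda_1)$.
\item[(ii)] If $t_1,t_2<h$, then $\Lambda_1\subset\Lambda_2$ if and only if $\calY(\Lambda_1^\sharp)\subset\calY(\Lambda_2^\sharp)$.
\item[(iii)] If $t_1>h>t_2$, then $\Lambda_1\subset\Lambda_2$ if and only if $\calZ(\Lambda_1)$ meets $\calY(\Lambda_2^\sharp)$.
\end{itemize}
\item Let $\Lambda,\Lambda'$ be vertex lattices, both of type $>2h$ (resp.\ both of type $<2h$), and let $2t$ be the type of $\Lambda$. Let $\Lambda_0,\Lambda_0'$ be vertex lattices of type $2h$.
\begin{itemize}
\item[(i)] Put $\Lambda''=\Lambda+\Lambda'$ (resp.\ $\Lambda''=\Lambda\cap\Lambda'$). Then $\calZ(\Lambda)$ meets $\calZ(\Lambda')$ (resp.\ $\calY(\Lambda^\sharp)$ meets $\calY(\Lambda'^\sharp)$) if and only if $\Lambda''$ is a vertex lattice of type $>2h$ (resp.\ $<2h$). The intersection is then $\calZ(\Lambda'')$ (resp.\ $\calY(\Lambda''^\sharp)$).
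\item[(ii)] We have $\calZ(\Lambda_0)=\calY(\Lambda_0^\sharp)$, and this stratum is disjoint from $\calZ(\Lambda_0')$ unless $\Lambda_0=\Lambda_0'$.
\item[(iii)] $\calZ(\Lambda)$ meets $\calZ(\Lambda_0)$ (resp.\ $\calY(\Lambda^\sharp)$ meets $\calY(\Lambda_0^\sharp)$) if and only if $\Lambda\subset\Lambda_0$ (resp.\ $\Lambda_0\subset\Lambda$). The intersection is then isomorphic to $\Bl_{\PP^{2h-1}}\PP^{t+h-1}$, which is a $\PP^{2h}$-bundle over $\PP^{t-h-1}$ (resp.\ to $\PP^{h-t-1}\times\PP^{n-2h-1}$).
\item[(iv)] $\calZ(\Lambda_0)\simeq\Bl_{\PP^{2h-1}}\PP^{n-1}$.
\end{itemize}
\end{enumerate}
\end{Theorem}

This contains \cite[Theorem 1.1]{ZZ2}, for the same $p$, $n$ and $h$, with two corrections. In (2)(i) the condition on the type of $\Lambda''$ is missing there. In (2)(iii) the $\PP^{2h}$-bundle is asserted there to be the product $\PP^{t-h-1}\times\PP^{2h}$, which is true only if $h=0$ or $t=h+1$. The Appendix shows that both corrections are forced. It also compares the definitions of the strata that occur in \cite{ZZ2}; ours are the strict transforms used in the proofs there.

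The proof has two ingredients. The first gives the covering. Let $M$ be the Dieudonn\'e lattice of a point. One needs a vertex lattice of $C$ that contains $M$ or is contained in $M$. This is the ``crucial lemma'' of \cite{HLS2}, which generalizes lemmas in \cite{Vol,RTW} and has an orthogonal analogue in \cite{HZ}. Let $M^+$ be the smallest lattice defined over $F$ that contains $M$. We observe that if both natural candidates fail, then $M^+=M+\pi M^+$, and Nakayama's lemma finishes the proof.

The second ingredient gives all of the geometry.

\begin{Theorem}\label{eqs}
Let $T\subset\mathbb A^{2h}\times\mathbb A^{n-2h}\times\mathbb A^4$, with coordinates $(u_1,v_2,a,b,z,w)$ over $O_{\breve F}$, be the open subscheme on which none of the three vectors
\[
u=(u_1,av_2),\qquad v=(bu_1,v_2),\qquad (z,w)
\]
vanishes. Let $Q(v_2)$ be the sum of the squares of the entries of $v_2$. Then the closed subscheme of $T$ defined by
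\begin{equation}\label{two}
ab=\pi,\qquad z\,Q(v_2)+2bw=0
\end{equation}
is a $\mathbb G_m^3$-torsor over the splitting model $\M^\spl$.
\end{Theorem}

In these coordinates the exceptional divisor is $z=0$. The local models of the strata are obtained by confining $v$ or $u$ to a linear subspace.

Several ideas are borrowed. The equation $ab=\pi$ for a pair of linked lines is that of Drinfeld's local model. Regarding the Hodge filtration as a line in a plane bundle goes back to Kr\"amer's description of her special fiber \cite{Kr}; see also \cite{Za}. The orthogonality condition in the definition of the strata comes from \cite{HLSY,ZZ1,ZZ2}. Local models for the strata, built from a longer lattice chain, were introduced in \cite{HLS2}. We have not found the two ingredients above in the literature.

Section \ref{sec:RZ} sets up the RZ spaces and their strata. In \S\ref{sec:models} we prove Theorem \ref{eqs} and compute the strata models. In \S\ref{sec:props} we deduce that the strata are smooth and describe those of type $2h$. The lattice lemma and Theorem \ref{main} are proved in \S\ref{sec:BT}.

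\section{Rapoport--Zink spaces}\label{sec:RZ}

This section fixes notation and states the standard facts that we use. The moduli problem is the one in \cite[\S2]{ZZ2}.

\subsection{Preliminaries}
Let $\breve F$ and $\breve F_0$ be the completed maximal unramified extensions, with Frobenius $\sigma$. Let $S$ be an $O_{\breve F}$-scheme on which $\pi$ is locally nilpotent. Heights, duals and crystals of strict $O_{F_0}$-modules are taken in the relative sense \cite{ACZ,Mih}.

A \emph{hermitian $O_F$-module of rank $n$ and type $2h$} over $S$ is a triple $(X,\iota,\lambda)$. Here $X$ is a biformal strict $O_{F_0}$-module of height $2n$ and dimension $n$, and $\iota$ extends the action to $O_F$. The polarization $\lambda$ induces the conjugation on $O_F$, and its kernel has order $|k|^{2h}$ and is killed by $\Pi=\iota(\pi)$. We let $O_F$ act on $X^\vee$ so that $\lambda$ is linear, and we define the isogeny $\mu:X^\vee\to X$ by $\mu\lambda=\Pi$.

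The de Rham realizations $D=D(X)$ and $D'=D(X^\vee)$ are perfectly paired, and
\begin{equation}\label{signs}
\la\Pi x,y\ra=-\la x,\Pi y\ra,\qquad \la x,\lambda x'\ra=-\la x',\lambda x\ra,\qquad \la\mu y,y'\ra=\la\mu y',y\ra.
\end{equation}
The Hodge filtrations $\calF=\Fil(X)$ and $\calF'=\Fil(X^\vee)$ have rank $n$, and each is the annihilator of the other.

We use Grothendieck--Messing theory in the following form. Let $R\to R_0$ be a surjection with square-zero kernel, and let $X$ be defined over $R_0$. Then $D(X)$ has a functorial lift $\mathbb D_X(R)$, compatible with duality and base change. Lifts of $X$ to $R$ correspond to lifts of $\Fil(X)$ to a direct summand of $\mathbb D_X(R)$. A homomorphism lifts exactly when it respects the lifted filtrations. Quasi-isogenies always lift uniquely.

\subsection{Unitary RZ spaces}
Fix a supersingular hermitian $O_F$-module $\mathbb X$ of rank $n$ and type $2h$ over $\bar k$.

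\begin{Definition}
The formal scheme $\calN^\Kra$ classifies tuples $(X,\iota,\lambda,\rho,\calG,\calG')$ over $S$. Here $(X,\iota,\lambda)$ is as above, and $\rho$ is a quasi-isogeny of height $0$ from $X$ to $\mathbb X$ over the special fiber of $S$ that respects $\iota$ and $\lambda$. The subsheaves $\calG\subset D$ and $\calG'\subset D'$ are local direct summands of rank one, subject to
\begin{itemize}
\item[(K1)] $(\Pi-\pi)\calG=0$, \ $(\Pi-\pi)\calG'=0$, \ $\lambda\calG\subset\calG'$, \ $\mu\calG'\subset\calG$;
\item[(K2)] $(\Pi+\pi)\calF\subset\calG$, \ $(\Pi+\pi)\calF'\subset\calG'$;
\item[(K3)] $\calG\subset\calF$, \ $\calG'\subset\calF'$, \ $\lambda\calF\subset\calF'$, \ $\mu\calF'\subset\calF$.
\end{itemize}
The closed formal subscheme $\calN^\spl$ is defined by the ideal of $\pi$-power torsion. Its special fiber is denoted $\overline\calN{}^\spl$.
\end{Definition}

The last two inclusions in (K3) are automatic here; we list them for use in \S\ref{sec:models}. Representability follows from \cite[Theorem 2.16]{RZ}.

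Let $N$ be the rational Dieudonn\'e module of $\mathbb X$, with Verschiebung $V$ and alternating form $\la\,,\ra$. Put $\tau=\Pi V^{-1}$ and $C=N^{\tau=1}$. Fix $\delta\in O_{\breve F_0}^\times$ with $\sigma(\delta)=-\delta$. The hermitian form on $N$ and on $C$ is
\begin{equation}\label{herm}
\phi(x,y)=\delta\bigl(\la\Pi x,y\ra+\pi\la x,y\ra\bigr).
\end{equation}
Let $\kappa\supset\bar k$ be algebraically closed and put $W=W_{O_{F_0}}(\kappa)$. The base change of $N$ to $\kappa$ is $N_\kappa=C\otimes_{O_{F_0}}W$, with $\tau=1\otimes\sigma$. By a \emph{lattice} in $N_\kappa$ we mean a $\Pi$-stable $W$-lattice $A$. Its duals for $\phi$ and for $\la\,,\ra$ coincide and are denoted $A^\sharp$.

The operator $\tau$ commutes with $\Pi$ and with $\sharp$, and it preserves volumes. Hence $\tau A\subset A$ implies $\tau A=A$, and we then call $A$ \emph{stable}. The stable lattices are exactly the $L_\kappa=L\otimes_{O_{F_0}}W$ for $O_F$-lattices $L\subset C$. We write $\breve L=L_{\bar k}$. Vertex lattices in $N_\kappa$ are defined as in $C$. If $A\subset A'$ are vertex lattices of types $2t$ and $2t'$, then $A'/A$ has length $t-t'$. Every lattice $B$ between them is again a vertex lattice, since
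\[
\Pi B^\sharp\subset\Pi A^\sharp\subset A\subset B\subset A'\subset A'^\sharp\subset B^\sharp .
\]

By Dieudonn\'e theory, a $\kappa$-point of $\calN^\Kra$ gives a vertex lattice $M\subset N_\kappa$ of type $2h$. The dual $X^\vee$ corresponds to $M^\sharp$, isogenies compatible with the framings correspond to inclusions, and $\calF\subset D$ is $VM/\pi_0M\subset M/\pi_0M$. Since $\Pi V=\pi_0\tau^{-1}$ and $\tau$ preserves volumes,
\begin{equation}\label{len}
\dim\Pi\calF=\operatorname{length}\frac{M+\tau M}{M},\qquad
\dim\Pi\calF'=\operatorname{length}\frac{M^\sharp+\tau M^\sharp}{M^\sharp}.
\end{equation}
By (K2) both numbers are at most $1$. Each of them is zero exactly when $M$ is stable. We write $\Exc$ for the closed set of points where this happens.

\subsection{Bruhat--Tits strata}\label{sec:strata}
For any lattice $L\subset C$ we have $V\breve L=\Pi\breve L$. So $\breve L$ is the Dieudonn\'e module of a strict $O_{F_0}$-module $X_L$ with $O_F$-action over $\bar k$. It is functorial in the $O_F$-module $L$, and
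\[
X_L^\vee=X_{L^\sharp},\qquad \Fil(X_L)=\Pi D(X_L).
\]
Over $\overline\calN{}^\spl$ the framing gives quasi-isogenies $X_L\to X$ and $X_L\to X^\vee$. Being an isogeny is a closed condition \cite[Proposition 2.9]{RZ}, so we obtain closed formal subschemes of $\overline\calN{}^\spl$:
\begin{align*}
Z_L&:\quad X_L\to X\text{ is an isogeny, and the image of }D(X_L)\text{ in }D\text{ is orthogonal to }\calG';\\
Y_L&:\quad X_L\to X^\vee\text{ is an isogeny, and the image of }D(X_L)\text{ in }D'\text{ is orthogonal to }\calG.
\end{align*}
Let $Z_L^\tot$ and $Y_L^\tot$ be defined by the isogeny conditions alone.

\begin{Definition}\label{defstrata}
Let $\Lambda\subset C$ be a vertex lattice of type $2t$. Put $\calZ(\Lambda)=Z_\Lambda$ if $t>h$, and $\calY(\Lambda^\sharp)=Y_{\Lambda^\sharp}$ if $t<h$. If $t=h$, put $\calZ(\Lambda)=Z^\tot_\Lambda$ and $\calY(\Lambda^\sharp)=Y^\tot_{\Lambda^\sharp}$.
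\end{Definition}

On a stratum, $X$ lies between two constant modules: there are isogenies $X_\Lambda\to X\to X_{\Lambda^\sharp}$, or $X_{\pi\Lambda^\sharp}\to X\to X_\Lambda$. Such a locus is a projective $\bar k$-scheme, by the Grassmannian argument of \cite[Lemma 4.2]{VW}. A $\kappa$-point lies in $Z_L^\tot$ if and only if $L_\kappa\subset M$, and in $Y^\tot_{L^\sharp}$ if and only if $M\subset L_\kappa$. In particular $\Exc$ is the union of the strata of type $2h$.

\begin{Lemma}\label{add}
For lattices $L,L'\subset C$ we have $Z_{L+L'}=Z_L\cap Z_{L'}$ and $Y_{L+L'}=Y_L\cap Y_{L'}$. The same holds for $Z^\tot$ and $Y^\tot$.
\end{Lemma}
\begin{proof}
The maps from $X_L$ and $X_{L'}$ factor through $X_{L+L'}$. Conversely, the surjection $L\oplus L'\to L+L'$ splits over $O_F$, so the map from $X_{L+L'}$ factors through $X_L\times X_{L'}$.
\end{proof}

\begin{Lemma}\label{orth}
Suppose that $\pi=0$ on $S$, and let $E\subset D$ be a submodule. If $\la E,\calG'\ra=0$, then $\Pi E\subset\calF$. The converse holds outside $\Exc$. The same is true with $D$ and $D'$ exchanged. In particular $Z_L=Z_L^\tot$ and $Y_L=Y_L^\tot$ outside $\Exc$.
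\end{Lemma}
\begin{proof}
The inclusion $\Pi E\subset\calF$ means that $\la E,\Pi\calF'\ra=0$. By (K2) we have $\Pi\calF'\subset\calG'$, with equality outside $\Exc$ by \eqref{len}. The other case is symmetric. For the last claim take for $E$ the image of $D(X_L)$, and recall that isogenies respect Hodge filtrations.
\end{proof}

\section{Strata models}\label{sec:models}

Throughout this section $M\subset N$ is a vertex lattice of type $2h$, not necessarily stable.

\subsection{Equations for the splitting model}\label{sec:eqs}
For an $O_{\breve F}$-algebra $R$ put $D=M\otimes_{O_{\breve F_0}}R$ and $D'=M^\sharp\otimes_{O_{\breve F_0}}R$. Here $\Pi$ acts on the first factor and $\pi$ on the second. Let $\lambda:D\to D'$ be induced by the inclusion and $\mu:D'\to D$ by $\Pi$. The form $\la\,,\ra$ pairs $D$ and $D'$ perfectly and satisfies \eqref{signs}.

The local model $\M^\Kra$ classifies local direct summands $\calF,\calG\subset D$ and $\calF',\calG'\subset D'$, of ranks $n$ and $1$, such that $\calF'=\calF^\perp$ and (K1)--(K3) hold. The \emph{splitting model} $\M^\spl$ is its flat closure.

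The local model diagram \cite[Chapter 3]{RZ}, \cite[\S5.2]{HLS1} is the following statement. The formal scheme of points of $\calN^\Kra$ equipped with a trivialization of $(D,D',\Pi,\lambda,\mu,\la\,,\ra)$, that is, an isomorphism with the datum just defined, is formally smooth over both $\calN^\Kra$ and $\M^\Kra$. Both maps are therefore flat, and the ideal of $\pi$-power torsion commutes with flat pull-back. Hence:
\begin{itemize}
\item[(LM)] A trivialized point of $\calN^\Kra$ lies in $\calN^\spl$ if and only if its image in $\M^\Kra$ lies in $\M^\spl$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{eqs}]
By the Jordan decomposition of hermitian lattices \cite{Jac}, $M^\sharp$ has a basis $e_1,\dots,e_n$ in which $\delta^{-1}\phi$ has matrix $\operatorname{diag}(\pi^{-1}J_{2h},I_{n-2h})$. Here $J_{2h}$ is the standard alternating matrix. Then $\Pi e_1,\dots,\Pi e_{2h},e_{2h+1},\dots,e_n$ is a basis of $M$. We use these bases to embed $R^n=R^{2h}\oplus R^{n-2h}$ in $D$ and in $D'$.

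Put $D_\pm=(\Pi\pm\pi)D$. Since $D$ is free over $R[\Pi]/(\Pi^2-\pi^2)$, we have $D_\pm=\ker(\Pi\mp\pi)$ and $D=R^n\oplus D_-$, and $\Pi+\pi$ maps $R^n$ isomorphically onto $D_+$. The same holds for $D'$. By \eqref{signs} and a comparison of ranks, $D'_\pm$ is the annihilator of $D_\pm$. For $u=(u_1,u_2)$ and $v=(v_1,v_2)$ in $R^n$, our choice of bases and \eqref{herm} give
\[
\lambda u\equiv(\pi u_1,u_2)\bmod D'_-,\qquad
\mu v\equiv(v_1,\pi v_2)\bmod D_-,\qquad
\la\mu v,v\ra=Q(v_2).
\]
We now impose the three conditions in turn, working locally on $\operatorname{Spec}R$.

\smallskip
\emph{Condition} (K1). It says that $\calG=R(\Pi+\pi)u$ and $\calG'=R(\Pi+\pi)v$ for unimodular $u,v\in R^n$, and that $\lambda u\equiv av$ and $\mu v\equiv bu$ for some $a,b\in R$, which are then unique. As $\mu\lambda u\equiv\pi u$, these congruences amount to
\[
u_2=av_2,\qquad v_1=bu_1,\qquad ab=\pi.
\]

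\emph{Condition} (K2). It says that $\calF\subset Ru\oplus D_-$ and $\calF'\subset Rv\oplus D'_-$. The first inclusion is equivalent to $\calF'\supset u^\perp\cap D'_-$. Now $u^\perp\cap D'_-$ is the kernel of the surjection
\[
\theta:Rv\oplus D'_-\longrightarrow R^2,\qquad sv+y\longmapsto(s,\la u,y\ra).
\]
So (K2) says that $\calF'=\theta^{-1}(R\cdot(z,w))$ for a unimodular pair $(z,w)$.

Thus $T\cap\{ab=\pi\}$ is the $\mathbb G_m^3$-torsor of generators of $\calG$, $\calG'$ and $\calF'/\ker\theta$ over the scheme defined by (K1) and (K2).

\smallskip
\emph{Condition} (K3). Put $P=zQ(v_2)+2bw$. We claim that (K3) is equivalent to $P=0$ when $\pi$ is invertible in $R$.

Assume (K3), and choose $y\in D'_-$ with $\la u,y\ra=w$. Then $zv+y\in\calF'$. Since $\mu y\in D_-$ and $\mu v\equiv bu$, the inclusion $\mu\calF'\subset\calF$ gives
\begin{equation}\label{factor}
0=\la\mu(zv+y),zv+y\ra=z^2Q(v_2)+2z\la\mu v,y\ra=zP.
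\end{equation}
Moreover $\calF'$ contains $(\Pi+\pi)v=2\pi v+(\Pi-\pi)v$. So $z$ is a unit, and $P=0$.

Conversely, fix $u$ and $v$. As $b$ is a unit, exactly one line $R\cdot(z,w)$ satisfies $P=0$. It is therefore enough to exhibit one pair $(\calF,\calF')$ that satisfies (K2) and (K3). By \eqref{signs}, the following pair does:
\[
\calF=\calG\oplus(\calG'^\perp\cap D_-),\qquad \calF'=\calG'\oplus(\calG^\perp\cap D'_-).
\]

\emph{Flatness.} By the claim, the scheme \eqref{two} and the preimage of $\M^\Kra$ are closed subschemes of $T$ with the same generic fiber. Since $n>2h$, the polynomial $Q$ is nonzero. So $ab$ and $P$ are coprime over $\bar k$ and form a regular sequence. Hence \eqref{two} is flat over $O_{\breve F}$. It is therefore the flat closure of the preimage of $\M^\Kra$, which is the preimage of $\M^\spl$.
\end{proof}

\begin{Remark}
Setting $w=1$ and eliminating $b$ gives $azQ(v_2)=-2\pi$. Up to sign, this is the equation of one of the charts in \cite{HLS1}. The condition $P=0$ also has an intrinsic form. By the computation in \eqref{factor}, the quadratic form $\la\mu y,y\ra$ on $(\Pi+\pi)^{-1}\calG'$ is divisible by the $\calG'$-valued linear form $\Pi+\pi$. The condition is that the quotient vanish on $\calF'$.
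\end{Remark}

\subsection{Equations for the strata models}
Let $A\subset N$ be a vertex lattice of type $2t$ with $A\subsetneq M$ or $A\supsetneq M$. The \emph{strata model} $\calM(A)$ is the closed subscheme of $\M^\spl\otimes\bar k$ defined by $\la A,\calG'\ra=0$ in the first case, and by $\la\calG,A^\sharp\ra=0$ in the second.

\begin{Proposition}\label{models}
In the coordinates of Theorem \ref{eqs} the following hold.
\begin{enumerate}
\item If $A\subsetneq M$, then $\calM(A)$ is given by $b=0$ and $v_2\in U$, where $U\subset\bar k^{n-2h}$ is a subspace of dimension $t-h$ on which $Q$ vanishes. It is smooth of dimension $t+h$.
\item If $A\supsetneq M$, then $\calM(A)$ is given by $a=0$ and $u_1\in U$, where $U\subset\bar k^{2h}$ is a subspace of dimension $h-t$. It is smooth of dimension $n-t-h-1$.
\item If $A_1\subsetneq M\subsetneq A_2$ have types $2t_1$ and $2t_2$, then $\calM(A_1)\cap\calM(A_2)$ is smooth of dimension $t_1-t_2-1$, and it contains a point with $z=0$.
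\end{enumerate}
\end{Proposition}
\begin{proof}
Over $\bar k$ the vector $u$ ranges over $M/\Pi M$, in which $\{u_2=0\}$ is $\Pi M^\sharp/\Pi M$. The vector $v$ ranges over $M^\sharp/\Pi M^\sharp$, in which $\{v_1=0\}$ is $M/\Pi M^\sharp$. On this last space $Q$ is induced by $\la\Pi x,x\ra$ modulo $\pi_0$.

(1) The line $\calG'$ is spanned by $\Pi v$. So the condition says that $v$ lies in $U=\Pi A^\sharp/\Pi M^\sharp$. Since $\Pi A^\sharp\subset A\subset M$, we have $v_1=0$ on $U$. The form $Q$ vanishes on $U$ because $\la\Pi x,x\ra\in\la\pi_0A^\sharp,A\ra$ for $x\in\Pi A^\sharp$. As $ab=0$, we have $bu=(v_1,0)$, so $v_1=0$ is equivalent to $b=0$. Both equations \eqref{two} now hold identically. The torsor over $\calM(A)$ is thus open in the affine space of all $(u_1,v_2,a,z,w)$ with $v_2\in U$, which has dimension $t+h+3$.

(2) In the same way the condition says that $u$ lies in $U=\Pi A/\Pi M\subset\{u_2=0\}$, and $u_2=0$ is equivalent to $a=0$. The torsor is open in the hypersurface $zQ(v_2)+2bw=0$ of the affine space of all $(u_1,v_2,b,z,w)$ with $u_1\in U$. That space has dimension $n-t-h+3$. At a singular point of the hypersurface we have $b=w=0$ and $zv_2=0$. Then $v=0$ or $(z,w)=0$, so the point is not in $T$.

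(3) The torsor is the set of triples of nonzero vectors $u_1\in U_2$, $v_2\in U_1$ and $(z,w)$, where $U_i$ is the subspace attached to $A_i$.
\end{proof}

\section{Properties of Bruhat--Tits strata}\label{sec:props}

\subsection{Smoothness}
Let $\calL$ be a chain of lattices in $N$ that is closed under $\sharp$ and $\Pi^{\pm1}$. The modules $A\otimes_{O_{\breve F_0}}R$ for $A\in\calL$ form a \emph{polarized chain} $\calL\otimes R$. Its structure consists of the action of $\Pi$, the transition maps, the periodicity isomorphisms from the term $A$ to the term $\Pi A$, and the perfect pairings between the terms $A$ and $A^\sharp$. The next lemma is a form of \cite[Theorem 3.16]{RZ}. We include its short proof.

\begin{Lemma}\label{rigid}
Let $R$ be an Artin local $\bar k$-algebra with residue field $\bar k$. Every polarized chain $(D_A)_{A\in\calL}$ of finite free $R$-modules that deforms $\calL\otimes\bar k$ is isomorphic to $\calL\otimes R$.
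\end{Lemma}
\begin{proof}
Choose a basis $(x_j)$ of $N$ over $\breve F$ such that every $A\in\calL$ has a basis of the form $(\Pi^{m_j}x_j)$. Let $A_j$ be the smallest member of $\calL$ containing $x_j$, and lift the class of $x_j$ to $d_j\in D_{A_j}$. Send the basis vector $\Pi^{m_j}x_j$ of $A$ to the image of $d_j$ under $D_{A_j}\to D_{\Pi^{-m_j}A}\simeq D_A$. This defines a map of periodic chains $\calL\otimes R\to(D_A)$. It is an isomorphism by Nakayama's lemma.

The pairings of $(D_A)$ pull back to $\la gx,y\ra$, where $g$ is a self-adjoint automorphism of the periodic chain $\calL\otimes R$ that reduces to the identity. Since $p\ne2$ and $g-1$ is nilpotent, the binomial series defines a self-adjoint automorphism $g^{-1/2}$. After composing with it, our isomorphism respects the pairings.
\end{proof}

\begin{Theorem}\label{smooth}
Let $\Lambda_1,\Lambda_2\subset C$ be vertex lattices of types $2t_1>2h>2t_2$. The schemes $\calZ(\Lambda_1)$, $\calY(\Lambda_2^\sharp)$ and $\calZ(\Lambda_1)\cap\calY(\Lambda_2^\sharp)$ are smooth. At every point their dimensions are $t_1+h$, $n-t_2-h-1$ and $t_1-t_2-1$ respectively.
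\end{Theorem}
\begin{proof}
Let $\calS$ be one of these schemes. Let $R\to R_0$ be a square-zero extension of Artin local $\bar k$-algebras with residue field $\bar k$. Let $x\in\calS(R_0)$, and let $M$ be the lattice of its closed point. Write $\calM$ for the corresponding scheme $\calM(\breve\Lambda_1)$, $\calM(\breve\Lambda_2)$ or $\calM(\breve\Lambda_1)\cap\calM(\breve\Lambda_2)$.

The lattice $M$ and the relevant $\breve\Lambda_i$ generate a chain $\calL$ under $\sharp$ and $\Pi^{\pm1}$. Over $R_0$ the modules $X$, $X_{\Lambda_i}$ and their duals form a matching chain of isogenies. Their crystals, evaluated on $R$, form a deformation of $\calL\otimes\bar k$, which we trivialize by Lemma \ref{rigid}. This turns $x$ into a point $x'\in\calM(R_0)$.

By Grothendieck--Messing theory and (LM), the lifts of $x$ to $\calN^\spl(R)$ correspond to the lifts of $x'$ to $\M^\spl(R)$. Let $E\subset D$ be the image of $\breve\Lambda_1\otimes R$. A lift lies in $\calZ(\Lambda_1)$ exactly when $\Pi E\subset\calF$, so that the isogeny lifts, and $\la E,\calG'\ra=0$. By Lemma \ref{orth} the second condition implies the first. The same reasoning applies to $\calY(\Lambda_2^\sharp)$.

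Thus the lifts of $x$ to $\calS(R)$ correspond to the lifts of $x'$ to $\calM(R)$. Since $\calM$ is smooth by Proposition \ref{models}, so is $\calS$. The extension $\bar k[\epsilon]\to\bar k$ identifies the tangent spaces and gives the dimensions.
\end{proof}

\subsection{The strata of type \texorpdfstring{$2h$}{2h}}

\begin{Proposition}\label{exc}
Let $\Lambda_0,\Lambda\subset C$ be vertex lattices of types $2h$ and $2t$.
\begin{enumerate}
\item $\calZ(\Lambda_0)=\calY(\Lambda_0^\sharp)\simeq\Bl_{\PP^{2h-1}}\PP^{n-1}$.
\item If $\Lambda\subsetneq\Lambda_0$, then $\calZ(\Lambda)\cap\calZ(\Lambda_0)\simeq\Bl_{\PP^{2h-1}}\PP^{t+h-1}$.
\item If $\Lambda\supsetneq\Lambda_0$, then $\calY(\Lambda^\sharp)\cap\calZ(\Lambda_0)\simeq\PP^{h-t-1}\times\PP^{n-2h-1}$.
\item If $\Lambda_1\subsetneq\Lambda_0\subsetneq\Lambda_2$ are vertex lattices, then $\calZ(\Lambda_1)\cap\calY(\Lambda_2^\sharp)\cap\calZ(\Lambda_0)\ne\varnothing$.
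\end{enumerate}
\end{Proposition}
\begin{proof}
The quasi-isogenies $X_{\Lambda_0}\to X$ and $X_{\Lambda_0^\sharp}\to X^\vee$ have height zero. So $\calZ(\Lambda_0)$ and $\calY(\Lambda_0^\sharp)$ are both the locus where $X$ is the constant module $X_{\Lambda_0}$, and only $\calG$ and $\calG'$ vary. Take $M=\breve\Lambda_0$ in \S\ref{sec:models}. By (LM), this locus is the subscheme $\calF'=\Pi D'$ of $\M^\spl\otimes\bar k$, that is, the subscheme $z=0$.

There $w$ is a unit, so \eqref{two} reduces to $b=0$. Therefore
\[
\calZ(\Lambda_0)=\bigl\{([u_1:u_2],[v_2])\in\PP^{n-1}\times\PP^{n-2h-1}\ :\ u_2\text{ is a multiple of }v_2\bigr\}.
\]
This is the blow-up of $\PP^{n-1}$ along $\{u_2=0\}$, which proves (1).

In the remaining cases the isogeny conditions hold on all of $\calZ(\Lambda_0)$. So the intersections are cut out by the linear conditions of Proposition \ref{models}. The condition $v_2\in U$ gives the same incidence variety with $\bar k^{n-2h}$ replaced by $U$, which proves (2). The condition $u\in U$ forces $u_2=0$ and leaves $[v_2]$ free, which proves (3). Finally, (4) is Proposition \ref{models}(3).
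\end{proof}

\section{Bruhat--Tits stratification}\label{sec:BT}

Let $\kappa\supset\bar k$ be algebraically closed. Every lattice $A\subset N_\kappa$ lies in some stable lattice. So $A^+=\sum_{i\ge0}\tau^iA$ is a lattice, and it is the smallest stable lattice containing $A$.

\begin{Lemma}\label{dich}
Let $A\subset B$ be lattices such that $(B+\tau B)/B$ has length at most $1$. Then $A^+\subset B$ or $B^+=B+A^+$.
\end{Lemma}
\begin{proof}
The lattice $B\cap A^+$ contains $A$. If it is stable, it contains $A^+$. If not, there is an $x\in B\cap A^+$ with $\tau x\notin B$. Then $\tau x\in A^+$ generates $(B+\tau B)/B$. So $\tau B\subset B+A^+$, and $B+A^+$ is stable.
\end{proof}

The statement of the next proposition is due to He--Luo--Shi \cite[Proposition 5.3]{HLS2}.

\begin{Proposition}\label{crucial}
Let $M$ be the lattice of a $\kappa$-point of $\calN^\Kra$. There is a vertex lattice $\Lambda\subset C$ with $M\subset\Lambda_\kappa$ or $\Lambda_\kappa\subset M$.
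\end{Proposition}
\begin{proof}
We claim that $M^+\subset M^\sharp$ or $\Pi(M^\sharp)^+\subset M$. Suppose that both fail. By \eqref{len}, Lemma \ref{dich} applies to $M\subset M^\sharp$ and to $\Pi M^\sharp\subset M$. It gives $(M^\sharp)^+=M^\sharp+M^+$ and
\[
M^+=M+\Pi(M^\sharp)^+=M+\Pi M^\sharp+\Pi M^+=M+\Pi M^+.
\]
By Nakayama's lemma $M^+=M\subset M^\sharp$, a contradiction. This proves the claim.

Suppose that $A=M^+$ lies in $M^\sharp$. Dually $M\subset A^\sharp$, and so $A\subset A^\sharp$ because $A^\sharp$ is stable. Also $\Pi A^\sharp\subset\Pi M^\sharp\subset A$. So $A$ is a stable vertex lattice containing $M$.

Suppose that $\Pi(M^\sharp)^+\subset M$, and define $A$ by $A^\sharp=(M^\sharp)^+$. Dually $\Pi M^\sharp\subset A$, and so $\Pi A^\sharp\subset A$ because $A$ is stable. Also $A\subset M\subset M^\sharp\subset A^\sharp$. So $A$ is a stable vertex lattice contained in $M$.
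\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The strata are projective by \S\ref{sec:strata}, and smooth by Theorem \ref{smooth} and Proposition \ref{exc}. Hence they are closed subschemes of $\calN^\spl_\red$. A geometric point in $\Exc$ lies in a stratum of type $2h$. Any other geometric point lies in $Z_\Lambda^\tot$ or $Y^\tot_{\Lambda^\sharp}$ for a vertex lattice $\Lambda$ of type $\ne2h$, by Proposition \ref{crucial}. By Lemma \ref{orth} it lies in $\calZ(\Lambda)$ or $\calY(\Lambda^\sharp)$. This proves \eqref{cover}.

\smallskip
(2)(ii)--(iv). At a $\bar k$-point of $\calZ(\Lambda_0)$ we have $M=\breve\Lambda_0$. This gives the disjointness in (ii) and the necessity of the inclusions in (iii). The rest is Proposition \ref{exc}.

It follows that no stratum is empty, once we know that every vertex lattice $\Lambda$ of type $2t$ is comparable with one of type $2h$. If $t>h$, take the preimage of a totally isotropic subspace of dimension $t-h$ in the symplectic space $\Lambda^\sharp/\Lambda$. If $t<h$, the nondegenerate quadratic space $\Lambda/\pi\Lambda^\sharp$ over the finite field $k$ has dimension $n-2t>2(h-t)$. So it has a totally isotropic subspace of dimension $h-t$, and we take the preimage of its orthogonal complement.

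\smallskip
(2)(i). By Lemma \ref{add} the intersection is $Z_{\Lambda''}$ (resp.\ $Y_{\Lambda''^\sharp}$). If $\Lambda''$ is a vertex lattice of the stated type, this is its stratum, which is non-empty. Conversely, suppose that the intersection has a $\bar k$-point. Then $\breve\Lambda''$ lies between $\breve\Lambda$ and $M$, so $\Lambda''$ is a vertex lattice of type $\ge2h$ (resp.\ $\le2h$). If its type were $2h$, we would have $\breve\Lambda''=M$. Then $\calG'$ would be orthogonal to all of $D$ (resp.\ $\calG$ to all of $D'$), which is impossible.

\smallskip
(1)(i), (ii). An inclusion of lattices gives the inclusion of strata by Lemma \ref{add}. Conversely, if $\calZ(\Lambda_2)\subset\calZ(\Lambda_1)$, then $\calZ(\Lambda_2)=\calZ(\Lambda_1+\Lambda_2)$ by (2)(i). Comparing dimensions gives $\Lambda_1+\Lambda_2=\Lambda_2$. For the $\calY$-strata use $\Lambda_1\cap\Lambda_2$ in the same way.

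\smallskip
(1)(iii). At a $\bar k$-point of the intersection we have $\breve\Lambda_1\subset M\subset\breve\Lambda_2$. Conversely, let $\Lambda_1\subset\Lambda_2$. Any lattice $\Lambda_0$ between them with $\Lambda_0/\Lambda_1$ of length $t_1-h$ is a vertex lattice of type $2h$. Now apply Proposition \ref{exc}(4).
\end{proof}

\section{Appendix}

Here we compare Theorem \ref{main} with its formulation in \cite{ZZ2}. Nothing in this section is used above.

\subsection{The definition of the strata}
For a lattice of type $\neq2h$, three descriptions of the stratum occur in \cite{ZZ2}:
\begin{itemize}
\item[(a)] the intersection of the Kr\"amer stratum with $\calN^\spl$, which underlies the strata models and is used in the proof of Theorem 6.3 there;
\item[(b)] the strict transform of the stratum of \cite{HLS2}, used in \S\S4--6 there;
\item[(c)] the full preimage of the stratum of \cite{HLS2}, which is the formula in \S2.3 there.
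\end{itemize}
Definition \ref{defstrata} is (a). The strata models of \cite{ZZ2} impose an orthogonality condition on both lines, but the one we omit follows from the other by (K1) and \eqref{signs}. Description (c) is $Z^\tot_\Lambda$ or $Y^\tot_{\Lambda^\sharp}$, and (b) is the schematic closure of its part outside $\Exc$.

Descriptions (a) and (b) agree. Indeed, they agree outside $\Exc$ by Lemma \ref{orth}. By Theorem \ref{smooth} and Proposition \ref{exc}, the scheme (a) is smooth and meets $\Exc$ in codimension one. So it is the closure of its part outside $\Exc$.

Description (c) is different. As a set it is the union of (a) with the $\calZ(\Lambda_0)$ for all $\Lambda_0$ of type $2h$ comparable with $\Lambda$. With this reading the intersections in (2)(iii) are all of $\calZ(\Lambda_0)$. They have dimension $n-1$, which exceeds the dimensions stated in \cite{ZZ2}, so (c) cannot be what is meant. Still, \S\ref{sec:BT} proves the other assertions of \cite[Theorem 1.1]{ZZ2} for (c) as well. One reads \eqref{cover} as an equality of sets, and in (2)(i) one requires $\Lambda''$ to have type $\ge2h$ (resp.\ $\le2h$).

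\subsection{The two corrections}
Take $n=7$ and $h=1$. The space $C$ contains a self-dual lattice $L$, as one sees by rescaling an orthogonal basis. The quadratic space $L/\pi L$ has Witt index $3$. Vertex lattices $\Lambda\subset L$ of type $2t$ correspond to its totally isotropic subspaces $\pi\Lambda^\sharp/\pi L$ of dimension $t$, and sums of lattices correspond to intersections of subspaces.

\smallskip
\emph{Clause} (2)(i). Two totally isotropic planes with zero intersection give lattices $\Lambda,\Lambda'$ of type $4$ whose sum is the vertex lattice $L$. No vertex lattice of type $2$ contains $\breve L$. So the two strata are disjoint under each of the descriptions (a)--(c), and the condition on the type of $\Lambda''$ cannot be dropped.

\smallskip
\emph{Clause} (2)(iii). Suppose that $h\ge1$ and $t\ge h+2$. The center of the blow-up $\Bl_{\PP^{2h-1}}\PP^{t+h-1}$ is then non-empty of codimension at least two. So the exceptional divisor has negative degree on some curve. On a product of projective spaces every effective divisor is nef. Hence the blow-up is not isomorphic to $\PP^{t-h-1}\times\PP^{2h}$. This case occurs in our example with $t=3$: take a line inside a totally isotropic subspace of dimension three.

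The same conclusion can be reached inside \cite{ZZ2}. For $h=1$ and $t=3$, the chart of \cite[\S4.1]{ZZ2} is defined by the $2\times2$ minors of
\[
\begin{pmatrix}x_0&x_1&y_0&y_0'\\ x_1&x_2&y_1&y_1'\end{pmatrix}.
\]
This is the cone over the rational normal scroll of type $(2,1,1)$. The exceptional divisor of its blow-up at the origin is that scroll, which is $\Bl_{\PP^1}\PP^3$ and not $\PP^1\times\PP^2$.

\end{document}
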